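\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\PM}{\mathcal M_1^+}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\uE}{\underline E}
\newcommand{\oH}{\overline H}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of Wolansky's Limit Theorem\\[2pt] for Optimal Mass Transportation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Wolansky showed that the Monge distance between two measures of equal mass is recovered from any Wasserstein distance by adding an optimally chosen background probability measure,
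$$W_1(\lambda^-,\lambda^+)=\lim_{\eps\to0}\eps^{-1}\min_\mu W_p(\mu+\eps\lambda^-,\mu+\eps\lambda^+),$$
and he proved a corresponding theorem for Lagrangian actions on a compact manifold. We give a short proof of the general theorem. Its core is one integration: the constraint in Kantorovich's dual problem is averaged over a time window that slides along a path. The proof removes the two technical hypotheses of the original and bounds the error by $O(\eps)$. It also shows that the accompanying $\Gamma$-limit is a pointwise limit.
\end{abstract}

\section{Introduction}

Let $\lambda^-,\lambda^+$ be non-negative measures of equal mass on a compact Riemannian manifold $M$ with distance $D$. For $p\ge1$ their Wasserstein distance is
$$W_p(\lambda^-,\lambda^+):=\min_\Lambda\Big(\int_{M\times M}D^p(x,y)\,d\Lambda\Big)^{1/p},$$
where $\Lambda$ ranges over the measures with marginals $\lambda^-$ and $\lambda^+$. The distance $W_1$ sees only $\lambda:=\lambda^+-\lambda^-$. For $p>1$, adding the same measure $\mu$ to both arguments can lower the cost, since one long move may be replaced by a relay of short ones. Wolansky \cite{W1} found the exact gain:
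\begin{equation}\label{i1}
W_1(\lambda)=\lim_{\eps\to0}\eps^{-1}\min_\mu W_p(\mu+\eps\lambda^-,\mu+\eps\lambda^+),
\end{equation}
with the minimum over probability measures. Without the minimum he obtained, as a $\Gamma$-limit, the conditional distance
\begin{equation}\label{i2}
W^{(p)}(\lambda\|\mu):=\sup_{\phi\in C^1(M)}\Big\{\int\phi\,d\lambda\ ;\ \int|d\phi|^q\,d\mu\le1\Big\},\qquad q=\frac p{p-1}.
\end{equation}
Both statements are special cases of theorems in which $D^p$ is replaced by the action of a Lagrangian. The general form of (\ref{i1}) is \cite[Theorem 2]{W1}, and our purpose is to prove it simply.

The difficulty is the upper bound. In \cite{W1} the limit is identified by differentiating the action potential in the energy and building a transport measure for atomic data. A competitor $\mu$ is then obtained by discretizing time, sorting an optimal plan by flight time, interpolating each piece, and tuning the energy to normalize the mass. The conditional theorem has a separate proof, based on a Monge--Amp\`ere equation, elliptic regularity and the implicit function theorem.

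We replace these constructions by the following observation. Take a path $z$ that leaves $x$ at time $0$, reaches $y$ at time $t$, and rests before and after. Send $z(s)$ to $z(s+\tau)$ for $-\tau\le s\le t$. This carries $\sigma+\tau\delta_x$ to $\sigma+\tau\delta_y$, where $\sigma$ is the occupation measure of the path during $[0,t]$. The cost is at most $\tau$ times the action of the path, plus $O(\tau^2)$. The path need not be minimal, and $t$ need not be a multiple of $\tau$. We use this coupling only to test Kantorovich potentials (Lemma~\ref{window}), so no family of paths has to be selected or superposed. The outcome is an upper bound valid for every $\mu$ and every $\eps$.

Several ingredients have precedents. Shifting mass along paths appears in discrete form in \cite[Lemma 5.8]{W1}, and in continuous form in \cite[\S3.2]{W2}, where it is used to estimate $W_p(\mu+\eps\delta_x,\mu+\eps\delta_y)$. The conditional distance is studied further in \cite{W3}. Non-asymptotic bounds of $W_p$ by a dual Sobolev norm are due to Peyre \cite{P} for $p=2$ and to Ledoux \cite{L}; see \cite{BG} for convex costs on $\R^n$. In particular, Peyre's argument, which applies the Benamou--Brenier formula to a linear interpolation, also yields our upper bound for the quadratic cost. Our lower bounds are versions of \cite[Lemmas 5.4 and 5.6]{W1}, and the use of the minimax theorem follows \cite{W1}. Lemma~\ref{smooth} is a standard fact of weak KAM theory \cite{CIPP}, \cite[Theorem 8.5]{FM}. All of these steps are proved below where we need them. Apart from basic analysis, we quote only Kantorovich duality and the minimax theorem.

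\subsection{Overview}
Section~\ref{back} fixes the costs and states the two quoted theorems. Section~\ref{main} states the results. Section~\ref{pf1} shows that the three definitions of the limit given in \cite{W1} agree. Section~\ref{pf2} proves the limit theorems.

\subsection{Standing notations and assumptions}
\begin{enumerate}
\item $M$ is a compact connected Riemannian manifold without boundary. Paths in $M$ are absolutely continuous.
\item $\PM$ denotes the Borel probability measures on $M$, and $\cM_0$ the signed measures of total mass zero. Both carry the weak-$*$ topology. $\cP(\alpha,\beta)$ is the set of non-negative measures on $M\times M$ with first marginal $\alpha$ and second marginal $\beta$.
\item We fix $T>0$ and non-negative measures $\lambda^\pm$ of the same mass $m$, and put $\lambda=\lambda^+-\lambda^-$. Mass always travels from $\lambda^-$ to $\lambda^+$.
\item The Hamiltonian $h:T^*M\to\R$ is continuous, convex on the fibers, and superlinear uniformly in $x$. The Lagrangian $l(x,v):=\sup_\xi[\langle\xi,v\rangle-h(x,\xi)]$ has the same three properties, and
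\begin{equation}\label{young}
h(x,\xi)=\sup_v\,[\langle\xi,v\rangle-l(x,v)].
\end{equation}
We call $\langle\xi,v\rangle\le l(x,v)+h(x,\xi)$ Young's inequality.
\end{enumerate}

\section{Background}\label{back}

For $t>0$, the action between points\footnote{$C_t$ is continuous. This is classical for smooth $l$, and in general it is seen as follows. A nearly minimizing path has speed at most $R$ on a set of times of measure at least $t/2$, with $R$ independent of the endpoints. Running slightly faster on this set changes the action by a uniformly small amount. It also frees enough time to reach nearby endpoints at speed at most $1$.} and between measures is
$$C_t(x,y):=\inf\Big\{\int_0^tl(z,\dot z)\,ds\ ;\ z(0)=x,\ z(t)=y\Big\},\qquad
\cC_t(\alpha,\beta):=\min_{\Lambda\in\cP(\alpha,\beta)}\int C_t\,d\Lambda .$$
We use two textbook results.

\medskip\noindent
{\bf Kantorovich duality} \cite[Theorem 5.10]{V}. {\it If $c\in C(M\times M)$ and $\alpha,\beta\ge0$ have equal mass, then}
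\begin{equation}\label{kant}
\min_{\Lambda\in\cP(\alpha,\beta)}\int c\,d\Lambda=\sup_{\phi,\psi\in C(M)}\Big\{\int\psi\,d\beta-\int\phi\,d\alpha\ ;\ \psi(y)-\phi(x)\le c(x,y)\ \ \forall x,y\Big\}.
\end{equation}

\noindent
{\bf Minimax theorem} \cite[Ch.~6, \S2]{AE}. {\it Let $X,Y$ be convex subsets of Hausdorff topological vector spaces. Let $G:X\times Y\to\R$ be convex in the first variable and concave in the second, and suppose that every $G(\cdot,y)$ has compact sublevel sets. Then $\min_X\sup_YG=\sup_Y\inf_XG$.}

\medskip
The ground energy is
$$\uE:=\inf_{\phi\in C^1(M)}\oH(\phi),\qquad\text{where}\quad\oH(\phi):=\max_{x\in M}h(x,d\phi).$$
For $E\ge\uE$, Ma\~n\'e's action potential \cite{M} and the associated set of functions are
$$D_E(x,y):=\inf_{t>0}\,[C_t(x,y)+tE],\qquad\cL_E:=\{w\in C(M)\ ;\ w(y)-w(x)\le D_E(x,y)\ \ \forall x,y\}.$$
Integrating Young's inequality along paths shows that
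\begin{equation}\label{sub}
\phi\in C^1(M),\ \ \oH(\phi)\le E\quad\Longrightarrow\quad\phi\in\cL_E .
\end{equation}
We have $|D_E|\le R_E\,D$ for some constant $R_E$. The upper bound comes from unit speed geodesics. The lower bound comes from (\ref{sub}) and the coercivity of $h$ when $E>\uE$, and extends to $\uE$ because $D_E\downarrow D_{\uE}$ as $E\downarrow\uE$. Concatenation of paths gives the triangle inequality, so $D_E$ is continuous. The Monge distance for $D_E$ is
\begin{equation}\label{KR}
\cD_E(\lambda):=\min_{\Lambda\in\cP(\lambda^-,\lambda^+)}\int D_E\,d\Lambda=\sup_{w\in\cL_E}\int w\,d\lambda .
\end{equation}
The second equality is (\ref{kant}): for an admissible pair $(\phi,\psi)$, the function $w(y)=\min_x[\phi(x)+D_E(x,y)]$ belongs to $\cL_E$ and lies between $\psi$ and $\phi$. By the first expression in (\ref{KR}), $\cD_E(\lambda)$ is non-decreasing and concave in $E$. It is continuous at $\uE$ as well, by monotone convergence against a plan that is optimal for $\uE$.

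\section{Description of the main results}\label{main}

\subsection{Unconditional action}
Let $X$ be the set of probability measures $\nu$ on $TM$ with $\int l\,d\nu<\infty$. Following \cite{W1}, set
\begin{align}
\hC(\lambda)&:=\inf\Big\{\int l\,d\nu\ ;\ \nu\in X,\ \int\langle d\phi,v\rangle\,d\nu=\int\phi\,d\lambda\ \ \forall\phi\in C^1(M)\Big\},\label{hC}\\
\hC_T(\lambda\|\mu)&:=\sup_{\phi\in C^1(M)}\Big[\int\phi\,d\lambda-T\int h(x,d\phi)\,d\mu\Big],\qquad\mu\in\PM.\label{cond}
\end{align}
A projected Mather measure $\mu_M$ is the projection to $M$ of a minimizer in (\ref{hC}) for $\lambda=0$. The first result is \cite[Theorem 1]{W1}.

\begin{theorem}\label{T1}
The following three numbers are finite and equal:
$$\text{\rm(1)}\ \ T\,\hC(\lambda/T),\qquad
\text{\rm(2)}\ \ \min_{\mu\in\PM}\hC_T(\lambda\|\mu),\qquad
\text{\rm(3)}\ \ \max_{E\ge\uE}\,[\cD_E(\lambda)-TE].$$
Their common value is denoted by $\hC_T(\lambda)$.

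Let $T_c$ be the right derivative of $E\mapsto\cD_E(\lambda)$ at $\uE$. If $T\ge T_c$, then $\hC_T(\lambda)=\cD_{\uE}(\lambda)-T\uE$. In that case $\frac{T_c}T\mu^{T_c}+(1-\frac{T_c}T)\mu_M$ is a minimizer in {\rm(2)}, where $\mu^{T_c}$ is a minimizer for the time $T_c$. (The first term is omitted if $T_c=0$.)
\end{theorem}

For $\eps>0$ and $\mu\in\PM$ put
$$F_\eps(\mu):=\eps^{-1}\cC_{\eps T}(\mu+\eps\lambda^-,\mu+\eps\lambda^+),\qquad
\kappa:=\frac12\int l(x,0)\,d(\lambda^++\lambda^-).$$
By (\ref{kant}), $F_\eps$ is lower semicontinuous, so it has a minimum on $\PM$. Here is the main theorem.

\begin{theorem}\label{T2}
Let $E_*$ be a maximizer in {\rm(3)}. For every $\eps>0$,
$$\hC_T(\lambda)-\eps TmE_*\ \le\ \min_{\mu\in\PM}F_\eps(\mu)\ \le\ \hC_T(\lambda)+\eps T\kappa .$$
In particular,
$$\hC_T(\lambda)=\lim_{\eps\to0}\ \min_{\mu\in\PM}\eps^{-1}\cC_{\eps T}(\mu+\eps\lambda^-,\mu+\eps\lambda^+).$$
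\end{theorem}

\begin{remark}
The limit is stated in \cite[Theorem 2]{W1} for $m=1$, for $h$ and $l$ of class $C^2$ with $h$ strictly convex, and under two further hypotheses. These are the existence of mollifiers on $M$ that commute with $d$ (${\bf H_1}$) and a continuity condition on $h$ (${\bf H_2}$). None of these restrictions is needed here.
\end{remark}

\begin{example}\label{ex}
Take $T=1$ and $l=|v|^p/p$ with $p>1$. Then $h=|\xi|^q/q$, $\uE=\kappa=0$, $C_t=D^p/(pt^{p-1})$ and $D_E=(qE)^{1/q}D$. Formula (3) gives $\hC_1(\lambda)=W_1^p(\lambda)/p$ and $E_*=W_1^p(\lambda)/q$. Theorem~\ref{T2} becomes
$$\big(1-(p-1)m\eps\big)\,W_1^p(\lambda)\ \le\ \eps^{-p}\min_{\mu\in\PM}W_p^p(\mu+\eps\lambda^-,\mu+\eps\lambda^+)\ \le\ W_1^p(\lambda),$$
which proves (\ref{i1}). For $p=1$, (\ref{i1}) holds before passing to the limit, because $W_1$ depends only on the difference of its arguments.
\end{example}

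\subsection{Conditional action}
The same argument handles a prescribed background measure.

\begin{theorem}\label{T3}
For every $\mu\in\PM$,
$$\lim_{\eps\to0}F_\eps(\mu)=\hC_T(\lambda\|\mu)\in\R\cup\{+\infty\}.$$
Moreover, regard $F_\eps$ as a function of $(\lambda,\mu)\in\cM_0\times\PM$, with $\lambda^\pm$ the positive and negative parts of $\lambda$. Then $F_{\eps_n}$ $\Gamma$-converges sequentially to $\hC_T(\cdot\|\cdot)$ for every sequence $\eps_n\to0$.
\end{theorem}

The second assertion is \cite[Theorem 4]{W1}. In the setting of Example~\ref{ex} we have $\hC_1(\lambda\|\mu)=W^{(p)}(\lambda\|\mu)^p/p$. So the first assertion says that $\eps^{-1}W_p(\mu+\eps\lambda^-,\mu+\eps\lambda^+)$ tends to (\ref{i2}), with no regularity assumed of $\mu$ or $\lambda^\pm$.

\section{Proof of Theorem~\ref{T1}}\label{pf1}

\subsection{Dominated functions and Hamiltonians}
Let $f\in C(M)$. A function $w:M\to\R$ is \emph{dominated by} $l+f$ if
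$$w(z(t))-w(z(0))\le\int_0^t[l(z,\dot z)+f(z)]\,ds$$
for every path $z:[0,t]\to M$. Thus the elements of $\cL_E$ are dominated by $l+E$.

\begin{lemma}\label{smooth}
If $w$ is dominated by $l+f$ and $\delta>0$, there is $u\in C^1(M)$ with $|u-w|\le\delta$ and $h(x,du)\le f+\delta$ on $M$.
\end{lemma}

\begin{proof}
Domination along unit speed geodesics shows that $w$ is Lipschitz. At a point of differentiability, domination along short smooth paths gives $\langle dw,v\rangle\le l(x,v)+f(x)$ for all $v$. By (\ref{young}) and Rademacher's theorem, $h(x,dw)\le f$ almost everywhere.

Let $\{\theta_i\}$ be a finite smooth partition of unity, with each $\theta_i$ compactly supported in a chart. Let $w_i$ be the mollification of $w$ at radius $r$ in that chart. As $r\to0$, the following hold uniformly on the support of $\theta_i$: $w_i\to w$, $dw_i$ stays bounded, and $h(x,dw_i)\le f(x)+o(1)$. The last bound follows from Jensen's inequality and the uniform continuity of $h$ and $f$ on compact sets, since $dw_i(x)$ is an average of values of $dw$ within distance $r$ of $x$.

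Put $u=\sum\theta_iw_i$. Then $u\to w$ uniformly and, since $\sum d\theta_i=0$,
$$du=\sum\theta_i\,dw_i+\sum(w_i-w)\,d\theta_i .$$
The first sum is a convex combination of the $dw_i$, and the second tends uniformly to zero. Hence $h(x,du)\le f+o(1)$ uniformly on $M$.
\end{proof}

We show that (1), (2) and (3) all equal
$$S_T:=\sup_{\phi\in C^1(M)}\Big[\int\phi\,d\lambda-T\oH(\phi)\Big].$$
This number is finite, because $\int\phi\,d\lambda\le m\,{\rm diam}(M)\max|d\phi|$ and $h$ is superlinear.

\subsection{Proof of Theorem~\ref{T1}: formulas (1) and (2)}\label{12}
On $X\times C^1(M)$ consider the function
$$G(\nu,\phi):=\int\phi\,d\lambda+T\int[l(x,v)-\langle d\phi,v\rangle]\,d\nu,$$
which is affine in each variable. The last integrand is continuous and superlinear, and it bounds $l/2$ from above up to a constant. By Prokhorov's theorem, the sublevel sets of $G(\cdot,\phi)$ are therefore narrowly compact subsets of $X$.

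The supremum of $G$ over $\phi$ is $T\int l\,d\nu$ if $\nu$ is admissible for $\hC(\lambda/T)$, and $+\infty$ otherwise. The infimum of $G$ over $\nu$ is $\int\phi\,d\lambda-T\oH(\phi)$, by (\ref{young}) and the choice of Dirac masses. The minimax theorem gives $T\hC(\lambda/T)=S_T$, together with a minimizer $\nu$.

Let $\mu_*$ be the projection of $\nu$ to $M$. For every $\phi\in C^1(M)$,
$$\int\phi\,d\lambda-T\int h(x,d\phi)\,d\mu_*=T\int[\langle d\phi,v\rangle-h(x,d\phi)]\,d\nu\le T\int l\,d\nu=S_T .$$
So $\hC_T(\lambda\|\mu_*)\le S_T$. On the other hand $\hC_T(\lambda\|\mu)\ge S_T$ for every $\mu\in\PM$, since $\int h(x,d\phi)\,d\mu\le\oH(\phi)$. Thus (2) equals $S_T$ and is attained at $\mu_*$.

\subsection{Proof of Theorem~\ref{T1}: formula (3)}
If $\phi\in C^1(M)$ and $E=\oH(\phi)$, then $E\ge\uE$ and $\phi\in\cL_E$ by (\ref{sub}). Conversely, if $w\in\cL_E$, Lemma~\ref{smooth} with $f=E$ gives $\int w\,d\lambda-TE\le S_T$. With (\ref{KR}), these two facts yield
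$$S_T=\sup_{E\ge\uE}\,[\cD_E(\lambda)-TE].$$
The bracket is continuous in $E$ and at most $S_{T/2}-TE/2$, so the supremum is attained.

If $T\ge T_c$, concavity places the maximum at $\uE$. Section~\ref{12} with $\lambda=0$ gives $\hC_1(0\|\mu_M)=-\uE$. For the convex combination $\mu$ in the statement, splitting the integral in (\ref{cond}) gives
$$\hC_T(\lambda\|\mu)\le\hC_{T_c}(\lambda\|\mu^{T_c})-(T-T_c)\uE=\cD_{\uE}(\lambda)-T\uE,$$
so $\mu$ is a minimizer. If $T_c=0$, then $\cD_E(\lambda)$ is constant in $E$. By (\ref{sub}) this forces $\lambda=0$, and then $\mu_M$ is a minimizer by Section~\ref{12}. \hfill$\Box$

\section{Proof of Theorems~\ref{T2} \& \ref{T3}}\label{pf2}

\subsection{Auxiliary results}
The first lemma places a single dominated function between the two members of a Kantorovich pair, up to an error $O(\tau)$. The second is the resulting upper bound.

\begin{lemma}\label{window}
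Let $\tau>0$, and let $\phi,\psi\in C(M)$ satisfy $\psi(y)-\phi(x)\le C_\tau(x,y)$ for all $x,y$. Put
$$f:=\frac{\phi-\psi}\tau,\qquad k(x):=\frac\tau2\,l(x,0).$$
Then there is a function $w$, dominated by $l+f$, with $\psi-k\le w\le\phi+k$.
\end{lemma}

\begin{lemma}\label{upper}
For every $\mu\in\PM$ and every $\eps>0$, \ $F_\eps(\mu)\le\hC_T(\lambda\|\mu)+\eps T\kappa$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{window}]
Let $z:[0,t]\to M$, $t\ge0$, be a path of finite action from $x$ to $y$. Extend it by $z(s)=x$ for $s<0$ and $z(s)=y$ for $s>t$. For every $s$,
$$\psi(z(s+\tau))-\phi(z(s))\le\int_s^{s+\tau}l(z(r),\dot z(r))\,dr .$$
Integrate over $s\in[-\tau,t]$. The left side gives
$$\int_0^{t+\tau}\psi(z)\,ds-\int_{-\tau}^t\phi(z)\,ds=\tau\psi(y)-\tau\phi(x)-\tau\int_0^tf(z)\,ds .$$
On the right, a time $r$ is counted with weight $r+\tau$ on $[-\tau,0]$, with weight $\tau$ on $[0,t]$, and with weight $t+\tau-r$ on $[t,t+\tau]$. So the right side gives
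$$\frac{\tau^2}2\,l(x,0)+\tau\int_0^tl(z,\dot z)\,dr+\frac{\tau^2}2\,l(y,0).$$
After division by $\tau$,
\begin{equation}\label{key}
\psi(y)-k(y)\ \le\ \phi(x)+k(x)+\int_0^t[l(z,\dot z)+f(z)]\,ds .
\end{equation}
Define $w(y)$ as the infimum of the right side of (\ref{key}) over all $x$, all $t\ge0$ and all paths from $x$ to $y$. Then $w\ge\psi-k$ by (\ref{key}), and $w\le\phi+k$ by the choice $t=0$. Concatenation of paths shows that $w$ is dominated by $l+f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{upper}]
Put $\tau=\eps T$. By (\ref{kant}), $F_\eps(\mu)$ is the supremum of
$$J:=\int\psi\,d\lambda^+-\int\phi\,d\lambda^--T\int f\,d\mu$$
over the pairs $(\phi,\psi)$ of Lemma~\ref{window}. Fix such a pair and $\delta>0$. Lemmas~\ref{window} and~\ref{smooth} provide $u\in C^1(M)$ with
$$\psi\le u+k+\delta,\qquad\phi\ge u-k-\delta,\qquad f\ge h(x,du)-\delta .$$
Since $\int k\,d(\lambda^++\lambda^-)=\tau\kappa$, we obtain
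$$J\le\int u\,d\lambda-T\int h(x,du)\,d\mu+\tau\kappa+(2m+T)\delta\le\hC_T(\lambda\|\mu)+\tau\kappa+(2m+T)\delta .$$
Let $\delta\to0$ and take the supremum over the pairs.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
The upper bound is Lemma~\ref{upper}, applied to a minimizer in (2).

For the lower bound let $w\in\cL_{E_*}$, so that $C_{\eps T}(x,y)\ge w(y)-w(x)-\eps TE_*$. Every plan in $\cP(\mu+\eps\lambda^-,\mu+\eps\lambda^+)$ has mass $1+\eps m$. Integrating against an optimal one and dividing by $\eps$ gives
$$F_\eps(\mu)\ge\int w\,d\lambda-TE_*(1+\eps m).$$
By (\ref{KR}) and (3), the supremum of the right side over $w$ is $\hC_T(\lambda)-\eps TmE_*$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{T3}}
Lemma~\ref{upper} gives $\limsup_{\eps\to0}F_\eps(\mu)\le\hC_T(\lambda\|\mu)$, so constant sequences will serve as recovery sequences. For the lower bound let $\eps_n\to0$, $\mu_n\rightharpoonup\mu$ and $\lambda_n=\lambda_n^+-\lambda_n^-\rightharpoonup\lambda$, where the masses of $\lambda_n^\pm$ are bounded. For the positive and negative parts of a convergent sequence this bound is automatic, by the uniform boundedness principle.

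Fix $\phi,g\in C^1(M)$ with $h(x,d\phi)<g$ on $M$. By compactness there is $\tau_0>0$ such that $h(x,d\phi-s\,dg)\le g$ for $0\le s\le\tau_0$. For these $s$, Young's inequality along any path gives, almost everywhere,
$$\frac d{ds}\big[\phi(z)-s\,g(z)\big]=\langle d\phi-s\,dg,\dot z\rangle-g(z)\le l(z,\dot z).$$
Hence $\phi(y)-\tau g(y)-\phi(x)\le C_\tau(x,y)$ for $\tau\le\tau_0$. Take $\tau=\eps_nT$ with $n$ large and integrate against an optimal plan:
$$\eps_n^{-1}\cC_{\eps_nT}(\mu_n+\eps_n\lambda_n^-,\mu_n+\eps_n\lambda_n^+)\ \ge\ \int\phi\,d\lambda_n-T\int g\,d(\mu_n+\eps_n\lambda_n^+).$$
The right side tends to $\int\phi\,d\lambda-T\int g\,d\mu$. Let $g$ tend uniformly to $h(x,d\phi)$ and take the supremum over $\phi$. This shows that the lower limit of the left side is at least $\hC_T(\lambda\|\mu)$, and both assertions follow. \hfill$\Box$

\medskip
Combining this lower bound with Theorem~\ref{T2} recovers \cite[Corollary 3.1]{W1}.

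\begin{corollary}
If $\mu_\eps$ minimizes $F_\eps$ on $\PM$, then every limit point of $\mu_\eps$ as $\eps\to0$ minimizes $\hC_T(\lambda\|\cdot)$.
\end{corollary}

\end{document}
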